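# Fully Dynamic Algorithms for Exact Shortest Path Counts in Arbitrary Weighted Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of maintaining the distance and the exact number of shortest paths for every vertex pair in a directed graph with positive real weights, under vertex insertions, deletions and weight changes. These counts underlie the all pairs all shortest paths (APASP) problem and betweenness centrality. Pontecorvi and Ramachandran maintain them in $\tilde O(\nu^{*2})$ amortized time, where $\nu^*$ bounds the number of edges on shortest paths through one vertex. That bound can be as large as $n^4$.

We give two Las Vegas algorithms that do not depend on $\nu^*$. The basic algorithm takes $\tilde O(n^2\log\sigma^*)$ expected amortized time per update, where $\sigma^*$ bounds the counts. Whenever the counts fit in a machine word this is $\tilde O(n^2)$, which matches the bound of Demetrescu and Italiano for distances alone and is optimal up to logarithmic factors. The second algorithm uses $\tilde O(n^{7/3})$ arithmetic operations per update, however large the counts are.

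Both algorithms return the exact betweenness of any vertex in $O(n^2)$ time. Under the combinatorial 4-clique hypothesis, no combinatorial algorithm with truly subcubic updates answers this query polynomially faster.

## 1 Introduction

Let $G=(V,E)$ be a directed graph with a positive real weight $w(u,v)$ on each edge. Write $d(s,t)$ for the distance from $s$ to $t$ and $\sigma(s,t)$ for the number of shortest paths. The *all pairs all shortest paths* (APASP) problem [15, 16] asks for a representation of all shortest paths as $G$ changes. We maintain the *count table*, which lists $d(s,t)$ and $\sigma(s,t)$ for every pair. From it one can read off in constant time how many shortest $s$–$t$ paths use a given vertex or edge. One can also list these paths or sample one uniformly.

An *update* deletes a vertex, inserts a vertex with its incident edges, or does both. Any change to the edges at one vertex is an update, since the vertex can be replaced by a new one. The graph never has more than $n$ vertices.

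For distances alone, Demetrescu and Italiano [6] achieved $\tilde O(n^2)$ amortized time per update, and Thorup [19] improved the logarithmic factors. Both methods break ties and keep one shortest path per pair, so they do not count. For counting, the difficulty lies in deletions. A pair that loses its last shortest path needs a new count, which is a sum of up to $n$ terms, and one deletion can do this to $\Omega(n^2)$ pairs.

Nasre, Pontecorvi and Ramachandran treated weight decreases [14] and increases [15] separately. Pontecorvi and Ramachandran [16] gave fully dynamic algorithms. All these bounds depend on $\nu^*$, the largest number of edges that lie on shortest paths through one vertex. In unweighted graphs, dynamic matrix inversion over truncated polynomials [18] gives the counts of pairs within distance $h$ using $\tilde O(hn^2)$ operations per update.

For general weighted graphs we know of no earlier bound that improves on recomputation. Recomputation takes nearly cubic time, even after the recent subcubic algorithm for static distances [2].

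**Betweenness Centrality (BC).** The score $BC(v)$ is the sum, over pairs $s,t\ne v$, of the fraction of shortest $s$–$t$ paths that pass through $v$. Brandes' algorithm [4] computes all scores in $O(mn+n^2\log n)$ time, where $m=|E|$. Kintali [11] asked whether they can be maintained in $O(n^2)$ amortized time and space. Table 1 compares the known bounds with ours.

| Paper | Time per update | Updates | Maintains |
|---|---|---|---|
| Brandes [4] | $O(mn+n^2\log n)$ | static | counts, all scores |
| [6, 19] | $\tilde O(n^2)$ | fully dynamic | distances only |
| [14] | $O(n\nu^*)$ | decrease-only | counts, all scores |
| [15] | $O(\nu^{*2}\log n)$ | increase-only | counts, all scores |
| [16] | $O(\nu^{*2}\log^2 n)$ | fully dynamic | counts, all scores |
| **This paper (basic)** | $\tilde O(n^2\log\sigma^*)$ | fully dynamic | counts, any score in $O(n^2)$ |
| **This paper (large counts)** | $\tilde O(n^{7/3})$ | fully dynamic | counts, any score in $O(n^2)$ |

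*Table 1: Exact algorithms for weighted directed graphs.*

**Our Results.** As in [4, 16], an arithmetic operation has unit cost. Weights are only added and compared. The notation $\tilde O$ hides factors polylogarithmic in $n$, and logarithms are binary.

The update sequence is assumed independent of the algorithm's coins. The count table is determined by the graph, so this also covers an adversary who sees the table after every update.

**Theorem 1.** *Consider a sequence of $\Omega(n)$ updates, and let $\sigma^*\ge2$ bound the counts in the graphs that occur.*

1. *Algorithm LEVEL-COUNT maintains the count table in expected amortized time $\tilde O(n^2\log\sigma^*)$. Its arithmetic on counts involves $O(\log(n\sigma^*))$-bit integers.*
2. *Algorithm CUT-COUNT maintains the count table in expected amortized time $\tilde O(n^{7/3})$.*

*Both algorithms are always correct, and neither needs to know $\sigma^*$.*

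**Corollary 1.** *If the counts have polylogarithmically many bits, the count table can be maintained in expected amortized time $\tilde O(n^2)$.*

One update can change $\Omega(n^2)$ entries, so Corollary 1 is optimal up to logarithmic factors. For betweenness we obtain the following.

**Theorem 2.**

1. *Both algorithms return the exact score of any given vertex in $O(n^2)$ time.*
2. *Suppose an algorithm supports edge updates and score queries in unweighted directed graphs with $\sigma^*\le n$. Let its preprocessing, update and query times be $P(n)$, $U(n)$ and $Q(n)$. Then a 4-clique in an $N$-vertex graph can be detected in time $O(P(6N)+N\,U(6N)+N^2Q(6N))$.*

The combinatorial 4-clique hypothesis (see [9]) says that detection needs $N^{4-o(1)}$ time without algebraic methods such as fast matrix multiplication. Under it, no combinatorial algorithm has $P=O(n^{4-\epsilon})$, $U=O(n^{3-\epsilon})$ and $Q=O(n^{2-\epsilon})$ for a fixed $\epsilon>0$. For such algorithms, the answer to Kintali's question is therefore negative.

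Our algorithms do not use the locally shortest tuples of [15, 16]. They take distances from [6] as a black box and recount a pair by summing over a small set of vertices that meets its shortest paths. The main work is to show that pairs without such a set rarely need recounting.

Several ingredients come from earlier work:

- Updating a count by a product of two counts goes back to King and Sagert [10].
- Levels that are reset on a binary schedule appear in [19, 16].
- Passing congested vertices to a smaller layer comes from worst-case algorithms for distances [1, 17, 13].
- Multiplicative prices and their online rounding come from multicommodity flow [7] and online set cover [3].
- Section 5 adapts region growing [12] and Gupta's idea of charging a directed cut to the pairs it separates [8].

**Discussion of the Parameter $\sigma^*$.** This parameter refers only to the graphs in the sequence, and not to their subgraphs. If no shortest path has more than $h$ edges, we may take $\sigma^*=n^h$. Corollary 1 thus covers all weighted graphs whose shortest paths have polylogarithmically many edges.

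For example, take three layers of $n/3$ vertices, with all unit edges from each layer to the next. Then $\sigma^*\le n$ and $\nu^*=\Theta(n^2)$. The bound of [16] is $\tilde O(n^4)$, while ours is $\tilde O(n^2)$.

Counts can have $\Theta(n)$ bits, and then unit-cost bounds, including those of [4, 16], understate the bit complexity (see [5]). CUT-COUNT only adds, subtracts and multiplies counts, and never branches on them. It therefore also maintains them modulo any word-size integer in $\tilde O(n^{7/3})$ word operations. When $\nu^*$ is close to $n$ and the counts are exponential, the bound of [16] remains better than ours.

**Overview of the Paper.** Section 2 proves Theorem 2, and Section 3 collects our tools. Section 4 presents and analyzes LEVEL-COUNT. Section 5 presents CUT-COUNT, and Section 6 bounds its cost. Section 7 concludes. The correctness proofs are in the Appendix.

## 2 Fully Dynamic Betweenness Centrality

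The score of $v$ is
$$BC(v)=\sum \frac{\sigma(s,v)\,\sigma(v,t)}{\sigma(s,t)},$$
where the sum is over distinct $s,t\neq v$ with $d(s,v)+d(v,t)=d(s,t)<\infty$. Given the count table, this takes $O(n^2)$ time, which proves part 1 of Theorem 2.

For part 2 we use a clique reduction in the style of [9]. Let $H$ be an undirected graph on $N$ vertices. For each vertex $a$ of $H$, create six vertices $s_a,t_a,v_a,v'_a,u_a,u'_a$ and the edge $(v_a,v'_a)$. Then consider each ordered pair $(a,c)$, including $a=c$.

- If $a$ and $c$ are adjacent, add the edges $(s_a,v_c)$, $(v'_c,t_a)$, $(s_a,u_c)$ and $(u'_c,t_a)$.
- Otherwise, add the edge $(s_a,t_c)$.

A shortest path through $v_c$ either ends at $v'_c$ or joins some $s_a$ to some $t_b$. Hence
$$BC(v_c)=\deg_H(c)+\sum_{(a,b)}\frac1{\sigma(s_a,t_b)},$$
where $(a,b)$ ranges over the ordered pairs for which $abc$ is a triangle of $H$.

Query these $N$ scores. Then, for each vertex $e$ of $H$, insert the edge $(u_e,u'_e)$, query $BC(v_c)$ for each neighbor $c$ of $e$, and delete the edge again.

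For adjacent $a$ and $b$, the insertion raises $\sigma(s_a,t_b)$ by one if both are neighbors of $e$, and otherwise leaves it unchanged. So $BC(v_c)$ drops exactly when the edge $ce$ lies in a 4-clique. We make $2N$ updates and $O(N^2)$ queries, and no count exceeds $N+1$. ∎

## 3 Background

Throughout, a *pair* is an ordered pair of distinct vertices, and $n$ is larger than a suitable constant.

### 3.1 Counting Through a Set of Vertices

For $W\subseteq V$, a *$W$-path* is a path whose internal vertices lie in $W$. Its endpoints are unrestricted. Let $d_W(s,t)$ and $\sigma_W(s,t)$ be the length and the number of shortest $W$-paths. These values form the *$W$-table*. Two runs of Dijkstra's algorithm give all entries with a given endpoint in $O(n^2)$ time.

A vertex $u\in W\setminus\{s,t\}$ is *tight* for $(s,t)$ if $d_W(s,u)+d_W(u,t)=d_W(s,t)<\infty$.

For $Y\subseteq W$, let $f_Y(s,t)$ be the number of shortest $W$-paths with no internal vertex in $Y$. It equals $\sigma_{W\setminus Y}(s,t)$ if $d_{W\setminus Y}(s,t)=d_W(s,t)$, and is $0$ otherwise. We say that $Y$ *cuts* $(s,t)$ if $f_Y(s,t)=0$.

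**Lemma 1.** *For $Y\subseteq W$,*
$$\sigma_W(s,t)=f_Y(s,t)+\sum_{u\in Y\text{ tight for }(s,t)} f_Y(s,u)\,\sigma_W(u,t).\tag{1}$$
*Every pair that appears in the sum has smaller $W$-distance than $(s,t)$.*

*Proof.* Classify the shortest $W$-paths by their first internal vertex $u$ in $Y$, if there is one. This vertex is tight, and the two parts of the path are counted by $f_Y(s,u)$ and $\sigma_W(u,t)$.

Conversely, any two such parts join to a walk of length $d_W(s,t)$. Since weights are positive, the walk is a path and each part is shorter than the whole. ∎

For $Y=\{x\}$ and $s,t\ne x$, the lemma reads
$$\sigma_W(s,t)=f_{\{x\}}(s,t)+[x\text{ is tight for }(s,t)]\;\sigma_W(s,x)\,\sigma_W(x,t).\tag{2}$$

So when $x$ leaves $W$, one subtraction gives the new count of every pair whose distance is unchanged. It gives $0$ for all other pairs.

In the other direction, (2) and the Floyd–Warshall rule add a vertex to $W$ in $O(n^2)$ time. Entries with endpoint $x$ do not depend on whether $x\in W$.

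### 3.2 The Distance Oracle

We use the following theorem of Demetrescu and Italiano [6] (see also [19]). In a directed graph with nonnegative real weights, vertex updates can be supported deterministically in $O(n^2\log^3n)$ amortized time. Distances are reported in constant time and shortest paths in time linear in their size. The algorithm only adds and compares weights.

Give each vertex $v$ a *price* $p(v)\ge0$. The price of a path is the total price of its internal vertices.

**Lemma 2.** *There is a deterministic oracle that reports $d_W(s,t)$ and the least price of a shortest $W$-path in $O(1)$ time, and a path of that price in $O(n)$ time. Building it and making $k$ changes takes $\tilde O((n+k)n^2)$ time. A change is an update of $G$, a move of one vertex into or out of $W$, or a new price for one vertex.*

*Proof.* Split each $v$ into $v^{in}$ and $v^{out}$. An edge $(u,v)$ becomes $(u^{out},v^{in})$, with weight $(w(u,v),0)$. For $v\in W$, add the edge $(v^{in},v^{out})$ with weight $(0,p(v))$.

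Run the algorithm of [6], comparing weights lexicographically. This is the same as scaling the second coordinate by a sufficiently small positive number. The distance from $s^{out}$ to $t^{in}$ consists of the two required values, and each change is $O(1)$ vertex updates. ∎

### 3.3 Adaptive Trials

**Lemma 3.** *Consider a finite sequence of random trials, each with a success probability determined by the past. Let $S$ be the number of successes so far, and $Q$ the sum of the probabilities so far. For any $y>0$, with probability at least $1-2e^{-y}$, we have at all times*
$$S\le 2Q+y\qquad\text{and}\qquad Q\le 2S+2y.$$

*Proof.* If $\xi$ indicates success in a trial with probability $q$, then $\mathbb E\,e^{\xi}\le e^{2q}$ and $\mathbb E\,e^{-\xi}\le e^{-q/2}$. So $e^{S-2Q}$ and $e^{Q/2-S}$ are nonnegative supermartingales that start at $1$. By Ville's inequality, each ever reaches $e^y$ with probability at most $e^{-y}$. ∎

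The lemma also applies to any subsequence whose members are selected before their outcomes are seen. Unless stated otherwise, we take $y=10\ln n$.

Both algorithms work in *epochs* of $O(n)$ updates. "With high probability" means with probability $1-O(n^{-8})$ for a whole epoch.

## 4 The Basic Algorithm: LEVEL-COUNT

### 4.1 Levels and Records

Let $L=\lceil\log n\rceil$. Every vertex has a *level* in $\{0,\dots,L\}$. Let $C_j$ be the set of vertices at level $j$, and let $V_j=C_0\cup\dots\cup C_j$. We write $d_j$ and $\sigma_j$ for $d_{V_j}$ and $\sigma_{V_j}$. Thus $d_L=d$ and $\sigma_L=\sigma$. One oracle per level maintains $d_j$.

A pair is *visible at level $j$* if $d_j(s,t)=d(s,t)<\infty$. A *level-$j$ record* for $(s,t)$ stores $\sigma_j(s,t)$. We create a record only when the pair is visible at that level. We keep it as long as $d_j(s,t)$ is unchanged, even if the pair stops being visible.

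To create a record, apply (1) with $W=V_j$ and $Y=C_j$. This takes $O(1+|C_j|)$ time. A value $f_Y(s,u)$ is the level-$(j-1)$ record of $(s,u)$ if that pair is visible at level $j-1$, and is $0$ otherwise. For $j=0$, it indicates whether the edge $(s,u)$ is a shortest path.

High levels will have few vertices, so their records are cheap. Records at low levels are expensive, so we must make them last. To do so, we sample the records being created and promote vertices that keep appearing on their paths.

The *witness* of a newly created record is the shortest $V_j$-path reported by the oracle at that moment. Since the pair is visible, the witness is a shortest path of $G$.

An epoch has $2^L$ updates, numbered from $0$. Put $T_j=2^{L-j}$. A *$j$-phase* consists of $T_j$ consecutive updates, starting at a multiple of $T_j$. During a $j$-phase, each vertex $v$ has a counter $k_j(v)$.

### 4.2 Pseudocode

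The oracles are rebuilt at the start of each epoch and are told of every change to $G$ and to the levels. The initial graph is handled as an empty update.

**Algorithm 1: LEVEL-COUNT (one update).**

1. If the update deletes $x$, call CLEANUP$(x,j)$ for all $j\ge\mathrm{level}(x)$. Then delete $x$ and all records with endpoint $x$.
2. Let $j_0$ be the least $j$ for which a $j$-phase starts with this update. Insert the new vertex, if any, at level $j_0$. Lower every vertex above level $j_0$ to level $j_0$. For all $j\ge j_0$, discard the level-$j$ records and set the counters $k_j$ to $0$.
3. Go through the pairs of finite distance in nondecreasing order of $d$, and for each pair through $j=0,\dots,L$. If the pair is visible at level $j$ and has no level-$j$ record:
   - create the record;
   - if $j<L$, toss a coin with heads probability $T_j/n^2$, and on heads call PROMOTE$(P,j)$, where $P$ is the witness.

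**Algorithm 2: CLEANUP$(x,j)$.**

1. Compute the entries of the $V_j$-table with endpoint $x$ by Dijkstra's algorithm.
2. From each level-$j$ record $(s,t)$ for which $x$ is tight, subtract $\sigma_j(s,x)\sigma_j(x,t)$. Discard the record if it reaches $0$.

**Algorithm 3: PROMOTE$(P,j)$.** For each internal vertex $v$ of $P$:

1. Increase $k_j(v)$ by one, and make a trial with success probability $2^{k_j(v)-L}$.
2. On success, call CLEANUP$(v,i)$ for $\mathrm{level}(v)\le i\le j$, and then move $v$ to level $j+1$.

We regard a phase as beginning at Step 2 of its first update. At the beginning of a $j$-phase we have $V_j=V$. For the rest of the phase $j_0>j$, so $V_j$ only loses vertices. In particular, a vertex undergoes at most $L$ level-$j$ trials in the phase, because the $L$-th one succeeds.

### 4.3 Analysis and Properties

The first lemma is proved in Appendix A.

**Lemma 4.** *After every update, each pair of finite distance has a level-$L$ record, and this record equals $\sigma(s,t)$.*

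Promotions destroy records, and one might fear that rebuilding them causes further promotions without end. The next lemma shows that only a deletion can cause a record to be rebuilt.

**Lemma 5.** *If a level-$j$ record for $(s,t)$ is created twice in one $j$-phase, then an internal vertex of the first witness is deleted between the two creations.*

*Proof.* Let $\delta$ be the length of the first witness. CLEANUP discarded the record, and by (2), $d_j(s,t)$ then rose above $\delta$. It cannot fall during the phase.

At the second creation the pair is visible, so $d(s,t)=d_j(s,t)>\delta$. Thus the first witness is no longer a path of $G$, although its endpoints are still present. ∎

Put $B=\log(n\sigma^*)$.

**Lemma 6.** *With high probability, every $j$-phase with $j<L$ has*

1. *$O(n^2\log n)$ creations of level-$j$ records;*
2. *$O(T_j\log n)$ calls to PROMOTE at level $j$;*
3. *$O(T_jB\log n)$ promotions made by these calls.*

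*Proof.* Let $q=T_j/n^2$.

*Part 1.* At most $T_j$ vertices are deleted in the phase. For such a vertex $x$, let $Z_x$ count the level-$j$ creations whose witness has $x$ as an internal vertex. At most $L$ of their coins come up heads, so Lemma 3 gives $qZ_x\le2L+2y$.

At most $3n$ vertices occur in an epoch, so at most $9n^2$ creations are the last for their pair. By Lemma 5, every other creation is counted in some $Z_x$. The total is at most $9n^2+T_j(2L+2y)/q=O(n^2\log n)$.

*Part 2.* By part 1, the coin probabilities sum to $O(T_j\log n)$. Apply Lemma 3.

*Part 3.* Let $\mathcal P$ be the set of paths that are shortest in some graph of the phase. This set does not depend on the coins. It contains every witness, and $|\mathcal P|\le T_jn^2\sigma^*$.

For each $P\in\mathcal P$, apply Lemma 3 to the level-$j$ trials of this phase on the internal vertices of $P$, with $y'=y+\ln|\mathcal P|=O(B)$. Take a union bound over $\mathcal P$.

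Suppose PROMOTE$(P,j)$ is called. All internal vertices of $P$ are still in $V_j$, so none of these trials has succeeded. Their probabilities therefore sum to at most $2y'$.

A vertex with counter $k$ has its next trial with probability
$$2^{k+1-L}=\sum_{a=1}^{k}2^{a-L}+2^{1-L}.$$
The sum on the right is the total probability of its earlier trials. Since $P$ has at most $2^L$ vertices, the trials of this call have total probability at most $2y'+2$.

By part 2, all level-$j$ trials of the phase have total probability $O(T_jB\log n)$. One more use of Lemma 3 bounds the number of successes. ∎

**Lemma 7.** *With high probability, $|C_j|=O(T_jB\log^2n)$ at all times.*

*Proof.* For $j=0$ we have $|C_0|\le n\le T_0$. Let $j\ge1$. When the current $(j-1)$-phase began, all vertices were in $V_{j-1}$. So each vertex of $C_j$ has since been inserted, or promoted by a call at some level $i\ge j-1$.

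There are at most $T_{j-1}$ insertions. For each such $i$, the $(j-1)$-phase contains $T_{j-1}/T_i$ phases of level $i$. By Lemma 6 these make $O(T_{j-1}B\log n)$ promotions. Sum over at most $L$ values of $i$, and use $T_{j-1}=2T_j$. ∎

### 4.4 Amortized Cost of LEVEL-COUNT

**Proof of Theorem 1, part 1.** Assume the bounds of Lemmas 6 and 7.

A $j$-phase creates $O(n^2\log n)$ level-$j$ records. This also holds for $j=L$, where the phase is a single update. Each creation costs $O(T_jB\log^2n)$. Summed over the levels, this is $O(n^2B\log^4n)$ per update.

There are $O(B\log^2n)$ promotions per update, amortized. Each promotion and each update causes $O(L)$ calls to CLEANUP and $O(L)$ oracle changes. The oracle changes in Step 2 return a vertex to some set $V_j$, and we charge them to the promotion or insertion that placed it outside $V_j$. By Lemma 2, all of this costs $\tilde O(n^2B)$ per update.

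Sorting the pairs, scanning them, and rebuilding the oracles once per epoch cost $\tilde O(n^2)$ per update. If the high-probability bounds fail, an update still costs only $\tilde O(n^3)$, so this case does not affect the expectation.

It remains to bound the integers. A record is at most $\sigma^*$ when it is created, and afterwards it only decreases. CLEANUP uses a value $\sigma_j(s,x)$ or $\sigma_j(x,t)$ only if that value is at most an existing record. So its Dijkstra computations can truncate counts at one more than the largest record. ∎

## 5 An Algorithm for Large Counts: CUT-COUNT

The factor $\log\sigma^*$ comes from the union bound in Lemma 6. With exponentially many shortest paths, one of them may avoid all the randomly promoted vertices. In this section we construct cuts explicitly.

### 5.1 Data Structures

Let $T$ be the least power of two with $T\ge n^{1/3}$, and let $K=T^2$. An epoch now has $K$ updates and is divided into *blocks* of $T$ updates.

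Let $W_1$ be the set of current vertices that were present when the epoch began. Let $W_2$ be the set of those present when the block began. We maintain the $W_1$-table and the $W_2$-table. The count table is obtained from the latter by adding at most $T$ vertices.

Let $W$ be either set. A *run* is a stretch of updates during which $W$ changes only by deletions. Fewer than $4n^2$ pairs occur in a run. A pair is *open* at an update if the update raises its $W$-distance to a larger finite value. By (2), only open pairs need recounting.

**Observation 1.** *Suppose a pair is open at some update. Then every path that was a shortest $W$-path for it earlier in the run has lost an internal vertex.*

We use two kinds of cuts.

- A *source cut* depends on $s$ and has size $\tilde O(K)$. Only $\tilde O(n^2)$ open pairs per epoch are left without one.
- A *common cut* serves all sources for a run of $\tau\le T$ updates and has size $\tilde O(\tau^2)$. It misses only $\tilde O(n^2)$ open pairs per run.

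### 5.2 Loads, Prices and Threshold Cuts

Both constructions use the following scheme, each with its own parameter $M\ge1$. Every vertex that is in $W$ at the start of the run has a *load* $\lambda(v)$, initially $0$. Its price is
$$p(v)=2^{\lfloor\lambda(v)/M\rfloor}/n.$$
We write $p(A)$ for the total price of a set $A$. To *load a path with amount $a$* is to add $a$ to the load of each of its internal vertices.

Let $\Phi=\sum_v2^{\lambda(v)/M}/n$, where the sum includes deleted vertices. Initially $\Phi\le1$. The term of $v$ lies between $p(v)$ and $2p(v)$.

**Lemma 8.** *Suppose that paths of price at most $1$ are loaded simultaneously, with amounts totalling $a\le M$. Then $\Phi$ grows by at most $2a/M$, and it at most doubles. If all loading is of this kind, no load exceeds $M(\log n+2)$.*

*Proof.* Let $\Delta(v)\le M$ be the load added to $v$. Its term in $\Phi$ is multiplied by $2^{\Delta(v)/M}\le1+\Delta(v)/M\le2$. The total increase is at most $\sum_v2p(v)\Delta(v)/M\le2a/M$. A vertex that receives load has price at most $1$, so its load beforehand is below $M(\log n+1)$. ∎

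Fix a source $s$ and a set $U\subseteq W$. Call a shortest $W$-path *admissible* if its internal vertices lie in $U$. Let $\ell(v)$ be the least price of an admissible path from $s$ to $v$, or $\infty$ if there is none. For $\theta\ge0$, define the *threshold cut*
$$Y(\theta)=\{v\in U\setminus\{s\}:\ \ell(v)\le\theta<\ell(v)+p(v)\}.$$

**Lemma 9.**

1. *Let $s,v_1,\dots,v_k$ be an admissible path, and suppose $\ell(v_a)\le\theta<\ell(v_k)$. Then one of $v_a,\dots,v_{k-1}$ lies in $Y(\theta)$. Since $\ell(v_1)=0$, the path has an internal vertex in $Y(\theta)$ whenever $\theta<\ell(v_k)$.*
2. *Suppose $Y(\theta)\subseteq A$ for all $\theta$ in an interval of length $\delta$. Then the smallest of these sets has at most $p(A)/\delta$ vertices. Given $\ell$, it can be found by sorting.*

*Proof.* For $1\le i<k$, a cheapest admissible path to $v_i$ extends to an admissible path to $v_{i+1}$. Hence $\ell(v_{i+1})\le\ell(v_i)+p(v_i)$. The first $i\ge a$ with $\ell(v_{i+1})>\theta$ therefore has $v_i\in Y(\theta)$.

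For part 2, choose $\theta$ uniformly in the interval. Each $v$ lies in $Y(\theta)$ with probability at most $p(v)/\delta$. ∎

### 5.3 Source Cuts

Here the run is an epoch, $U=W=W_1$, and $M=n^2/K$. An oracle is kept up to date with the prices.

**Algorithm 4: SOURCE-CUTS (one update).**

1. For each open pair in turn, ask the oracle for the least price of a shortest $W$-path. If it is at most $1$, call the pair *light* and load a path of that price with amount $1$.
2. For each $s$, let $Y_s$ be the smallest threshold cut with $\theta\in[0,1]$.

Prices only rise. So an open pair $(s,t)$ that is not light has $\ell(t)>1$ in Step 2, and $Y_s$ cuts it by Lemma 9.

### 5.4 Common Cuts

Here the run has $\tau\le T$ updates, and $M=c\,\tau\log n$ for a constant $c$ fixed in Section 6. We grow a set $X\subseteq W$, initially empty, and take $U=W\setminus X$. Put
$$r=\lceil\log n\rceil+2,\qquad\varepsilon=\frac1{2r}.$$

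All vertices of $U$ will have price below $\varepsilon$. An oracle whose prices are the indicator function of $X$ tells us whether $X$ cuts a pair. That oracle does not see the prices $p$, which change too often.

**Algorithm 5: COMMON-CUT (one update).** For each open pair $(s,t)$ in turn, if $X$ does not cut it, toss a coin with heads probability $\pi=\tau M/n^2$. On heads, do the following.

1. Compute $\ell$ for the source $s$, together with a tree of cheapest admissible paths, by a fixed deterministic rule.
2. If $\ell(t)\le1$, load the tree path to $t$ with amount $1$.
3. Otherwise, for $1\le i\le r$, let $A_i=\{v\in U\setminus\{s\}:(i-1)/r\le\ell(v)<i/r\}$.
   - Choose $i\in\{2,\dots,r-1\}$ with $p(A_{i+1})\ge p(A_i)/2$.
   - Let $Y$ be the smallest threshold cut with $\theta\in[(i-1)/r+\varepsilon,\ i/r)$.
   - For every $v\in A_{i+1}$ and every $u\in A_1$ on the tree path to $v$, *separate* the pair $(u,v)$: load the tree path from $u$ to $v$ with amount $p(u)p(v)$. All these loadings are simultaneous.
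   - Add $Y$ to $X$.
4. Add to $X$ every vertex of $U$ whose price has reached $\varepsilon$.

Apart from oracle changes, Steps 1–4 take $O(n^2)$ time. For the loads in Step 3, walk once along the tree path of each $v$, keeping prefix sums.

**Lemma 10.** *In Step 3 a suitable $i$ exists. Let $g$ be the total amount loaded. Then:*

1. *every loaded path has price at most $1$, and $g\le\Phi$;*
2. *$1\le|Y|\le4r^2g$;*
3. *each separated pair is not cut by $X$ before the step, and is cut by $X$ after it.*

*Proof.* Consider the tree path to a vertex $v$. The intervals $[\ell(u),\ell(u)+p(u))$ of its internal vertices $u$ partition $[0,\ell(v))$, and each has length below $\varepsilon$.

Apply this to $t$, which has $\ell(t)>1$. Any interval that meets $[(i-1)/r+\varepsilon,\ i/r)$ belongs to a vertex of $A_i$. Hence $p(A_i)\ge\varepsilon$ for all $i$. If no suitable $i$ existed, we would have $p(A_r)<p(A_2)/2^{r-2}\le n\varepsilon/n=\varepsilon$, a contradiction.

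For $v\in A_{i+1}$, the vertices of $A_1$ on its tree path have total price between $1/r$ and $1/r+\varepsilon\le1$. So
$$p(A_{i+1})/r\ \le\ g\ \le\ p(A_{i+1})\ \le\ \Phi.$$
A loaded path ending at $v$ has price at most $\ell(v)<1$. This proves part 1.

The thresholds range over an interval of length $\varepsilon$, and their cuts lie in $A_i$. By Lemma 9,
$$|Y|\le2r\,p(A_i)\le4r\,p(A_{i+1})\le4r^2g.$$
The set $Y$ is nonempty because it meets the tree path to $t$. This proves part 2.

Let $(u,v)$ be a separated pair. Before the step, the tree path from $u$ to $v$ is admissible, so $X$ does not cut the pair.

Now take any admissible path from $u$ to $v$. Preceded by the tree path to $u$, it forms an admissible path from $s$ to $v$. We have
$$\ell(u)+p(u)<1/r+\varepsilon\le\theta<i/r\le\ell(v).$$
So $u\notin Y$, and by Lemma 9 the path from $u$ to $v$ has an internal vertex in $Y$. This proves part 3. ∎

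### 5.5 The CUT-COUNT Algorithm

For each $W\in\{W_1,W_2\}$ and each $\tau\in\{1,2,4,\dots,T\}$, we divide every block into runs of $\tau$ updates. A separate copy of COMMON-CUT works on these runs, with its set $X_\tau$ and its loads reset at the start of each run.

The first count table is computed from scratch. At the start of a block, the $W_2$-table is copied from the count table. At the start of an epoch, so is the $W_1$-table, and all oracles are rebuilt.

The *cuts of a source $s$* are the sets $X_\tau$ and one further set. This set is $Y_s$ if $W=W_1$, and $W_2\setminus W_1$ if $W=W_2$.

**Algorithm 6: CUT-COUNT (one update).** Perform Steps 1–3 for $W=W_1$ and then for $W=W_2$.

1. If the deleted vertex is in $W$, subtract the paths through it using (2). Obtain the new distances from an oracle and mark the open pairs. Compute the entries that have the new vertex as an endpoint by Dijkstra's algorithm.
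2. Run COMMON-CUT for every $\tau$. If $W=W_1$, also run SOURCE-CUTS.
3. Go through the pairs $(s,t)$ of finite distance in nondecreasing order of $d_W$. If the pair is open, recount it by (1), using the first rule that applies:
   - (a) If some $X_\tau$ cuts it, take $Y=X_\tau$ for the least such $\tau$.
   - (b) If $W=W_2$, take $Y=W_2\setminus W_1$ and read $f_Y$ from the $W_1$-table.
   - (c) If it is not light, take $Y=Y_s$.
   - (d) Otherwise take $Y=W$. Here $f_Y(s,u)$ indicates whether the edge $(s,u)$ is a shortest $W$-path.

   Then, whether or not the pair is open, solve (1) for $f_Y(s,t)$ for each cut $Y$ of $s$ that contains $t$.
4. Copy the $W_2$-table and add the vertices of $V\setminus W_2$ to the copy, one at a time, using (2). The result is the count table.

Correctness is proved in Appendix B.

## 6 Complexity of the CUT-COUNT Algorithm

**Lemma 11.** *In one epoch, pairs are declared light $O(n^2\log n)$ times, every $Y_s$ has size $O(K\log n)$, and SOURCE-CUTS takes $\tilde O(n^3)$ time.*

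*Proof.* By Observation 1, a pair is declared light again only after the path loaded for it has lost an internal vertex. By Lemma 8, the number of declarations is therefore at most
$$4n^2+KM(\log n+2)=O(n^2\log n).$$

Each declaration raises $\Phi$ by at most $2/M$, so $\Phi=O(K\log n)$. Lemma 9 gives $|Y_s|\le\Phi$.

Each price changes $O(\log n)$ times, so the oracle takes $\tilde O(n^3)$ time. Each declaration takes $O(n)$ further time. The remaining work is $\tilde O(n^2)$ per update. ∎

An *escape* is an open pair that $X$ does not cut when COMMON-CUT finishes that update.

**Lemma 12.** *With high probability, every run of COMMON-CUT of length $\tau$ adds $\tilde O(\tau^2)$ vertices to $X$ and has $\tilde O(n^2)$ escapes. It takes $\tilde O(\tau^2n^2)$ time, including the amortized cost of its oracle changes.*

*Proof.* Call a toss *light* if $\ell(t)\le1$ at that moment, and *heavy* otherwise. The *witness* of a light toss is the path that would be loaded on heads. Both notions are determined before the toss.

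We apply Lemma 3 to the light tosses and to the heavy tosses. For each deleted vertex $x$, we also apply it to the light tosses whose witness has $x$ as an internal vertex. Assume that all these inequalities hold.

We show by induction over the heads that $\Phi\le M/16$. Suppose this holds before a given head. By Lemma 10, Lemma 8 applies to every loading up to and including this one. So after this head we have $\Phi\le M/8$, and all loads are at most $\Lambda=M(\log n+2)$. The next two estimates refer to that moment.

*Light tosses.* Let $Z$ be their number, and let $Z_x$ count those whose witness has $x$ as an internal vertex. Each head among the latter adds $1$ to $\lambda(x)$, so $\pi Z_x\le2\Lambda+2y$.

By Observation 1, every light toss other than the last for its pair is counted in $Z_x$ for some deleted $x$. Hence
$$\pi Z\le4\tau M+\tau(2\Lambda+2y)=O(\tau M\log n).\tag{3}$$
The number $I$ of light heads is at most $2\pi Z+y=O(\tau M\log n)$. The hidden constants do not depend on $c$, provided $c\ge1$.

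*Separations.* Let $\Gamma$ be the total amount loaded in Step 3 so far. Call a separation of $(u,v)$ *fresh* if it is the first for that pair, or if its amount is more than twice that of the preceding one.

Prices never fall, so the fresh amounts of a pair sum to at most $2p(u)p(v)$ at current prices. Over all pairs they sum to at most $2\Phi^2$.

Consider a separation that is not fresh. By Lemma 10, $X$ cut the pair after its preceding separation, but does not cut it before this one. A vertex leaves $X$ only by being deleted, so $d_W(u,v)$ has increased in between. Hence the path loaded at the preceding separation has lost an internal vertex $x$. That separation contributed at least half of the present amount to $\lambda(x)$.

Each separation immediately precedes at most one other for its pair. Therefore
$$\Gamma\le2\Phi^2+2\tau\Lambda.\tag{4}$$

*Closing the induction.* By Lemma 8 and the two estimates,
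$$\Phi\le1+\frac{2(I+\Gamma)}{M}\le c'\tau\log n+\frac{4\Phi^2}{M}$$
for an absolute constant $c'\ge1$. Since $\Phi\le M/8$, the last term is at most $\Phi/2$. Hence $\Phi\le2c'\tau\log n$, which is at most $M/16$ for $c=32c'$.

*Conclusion.* The estimates (3) and (4) now hold for the whole run, so $\Gamma=\tilde O(\tau^2)$. Step 3 adds at most $4r^2\Gamma$ vertices to $X$, and Step 4 adds at most $\Phi/\varepsilon$. The total is $\tilde O(\tau^2)$.

Each heavy head adds a vertex to $X$, so there are $\tilde O(\tau^2)$ heavy heads. By Lemma 3 there are $\tilde O(\tau^2)/\pi=\tilde O(n^2)$ heavy tosses. By (3) there are $O(n^2\log n)$ light tosses. A coin is tossed for every escape, so there are $\tilde O(n^2)$ escapes.

Finally, the run has $\tilde O(\tau^2)$ heads, each costing $O(n^2)$. It makes $\tilde O(\tau^2)$ oracle changes, including those that empty $X$ at the end. ∎

**Proof of Theorem 1, part 2.** Assume the bounds of Lemma 12. We list the amortized costs per update.

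*Constructing the cuts.* Rebuilding the oracles and running SOURCE-CUTS cost $\tilde O(n^3/K)$. The copies of COMMON-CUT cost $\sum_\tau\tilde O(\tau n^2)=\tilde O(Tn^2)$. Resetting $W_2$ makes at most $T$ changes per block in each oracle.

*Rule (a).* A recount with $X_\tau$ costs $\tilde O(\tau^2)$. For $\tau=1$ this totals $\tilde O(n^2)$. For $\tau>1$ the pair is an escape for $X_{\tau/2}$, and there are $\tilde O(n^2/\tau)$ of those per update. The total is $\tilde O(Tn^2)$.

*Rules (b) and (c).* The pair is an escape for $X_T$, and there are $\tilde O(n^2/T)$ of those per update. Each costs $\tilde O(K)$, because $|W_2\setminus W_1|\le K$ and $|Y_s|=\tilde O(K)$. The total is $\tilde O(Tn^2)$.

*Rule (d).* Each light pair costs $O(n)$. By Lemma 11 the total is $\tilde O(n^3/K)$.

*The values $f_Y$.* Each source has $O(\log n)$ cuts, each of size $\tilde O(K)$. Solving (1) for all their members costs $\tilde O(nK^2)$ over all sources.

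*Remaining work.* Step 4 costs $O(Tn^2)$. Step 1 and the sorting cost $\tilde O(n^2)$.

The sum is
$$\tilde O\!\left(n^3/K+Tn^2+nK^2\right)=\tilde O(n^{7/3}).$$
If the high-probability bounds fail, an update costs $\tilde O(n^4)$, which does not affect the expectation. ∎

## 7 Conclusion

We have shown that exact shortest path counts can be maintained in $\tilde O(n^2\min\{\log\sigma^*,n^{1/3}\})$ expected amortized time in every graph with positive weights. For word-size counts, counting all shortest paths thus costs no more than maintaining distances, up to logarithmic factors. The space is dominated by $O(\log n)$ copies of the structure of [6].

We have not obtained $\tilde O(n^2)$ arithmetic operations for exponentially large counts, and we know of no lower bound that excludes it. Two costs of CUT-COUNT stand in the way. Common cuts for $\tau$ updates have size about $\tau^2$, and each source cut of size $K$ takes about $K^2$ operations to evaluate.

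It also remains open whether our bounds can be achieved deterministically or in the worst case. For betweenness, Theorem 2 leaves room for algebraic algorithms that maintain all scores at once.

## Appendix

### A Correctness of LEVEL-COUNT

**Proof of Lemma 4.** We maintain two invariants.

- (I1) Every level-$j$ record equals $\sigma_j(s,t)$ and is positive.
- (I2) During Step 3, every pair that has been handled at level $j$, and is visible at level $j$, has a level-$j$ record.

*Changes to the sets $V_j$.* Whenever a deletion or promotion removes $x$ from $V_j$, the algorithm first calls CLEANUP$(x,j)$. Records with endpoint $x$ are unaffected by the removal. By (2), every other record is left holding the number of its paths that avoid $x$.

If this number is positive, then $d_j(s,t)$ is unchanged and the record is correct. If it is zero, the record is discarded. Step 2 leaves $V_j$ unchanged for $j<j_0$ and discards all records at the other levels. So these operations preserve (I1).

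*Promotions.* A promotion leaves $d$ unchanged and can only raise the values $d_j$. A pair that is visible at level $j$ afterwards was therefore visible before, with the same $d_j$. Its record survives, so (I2) is preserved.

*Creations.* Suppose that $(s,t)$ is visible at level $j$, and that $u\in C_j$ is tight for it with respect to $V_j$. Then $d_j(s,u)+d_j(u,t)=d(s,t)$. So $(s,u)$ and $(u,t)$ are both visible at level $j$, and both have smaller distance than $(s,t)$. They have therefore been handled at all levels. The pair $(s,t)$ itself has been handled at all levels below $j$.

By (I2), all records needed in (1) exist, and by (I1) they are correct. So the new record is correct, and both invariants are preserved.

Every pair of finite distance is visible at level $L$, which proves the lemma. ∎

### B Correctness of CUT-COUNT

Fix $W$, and assume that the $W$-table is correct before the update. After Step 1 it is correct for all pairs that are not open. This follows from (2) for the old pairs, and from Dijkstra's algorithm for the new ones.

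In Step 3 we use induction along the order of the pairs. The claim is that, once $(s,t)$ has been handled, $\sigma_W(s,t)$ is correct, and so is $f_Y(s,t)$ for every cut $Y$ of $s$ that contains $t$.

By Lemma 1, the sum in (1) refers only to earlier pairs. It uses $f_Y(s,u)$ only for $u\in Y$. These values are known by induction, or are read directly in rules (b) and (d). So the sum is correct.

For an open pair, the first term of (1) is also known:

- In rule (a) it is $0$, as certified by the oracle.
- In rule (b) it comes from the $W_1$-table, which has already been updated.
- In rule (c) it is $0$, by Section 5.3.
- In rule (d) it is determined by the edge $(s,t)$.

Thus $\sigma_W(s,t)$ is correct, and solving (1) gives the correct values $f_Y(s,t)$. Step 4 is correct by (2). None of this depends on the outcomes of the coins. ∎
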